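\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\Nes}{N^{es}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{On deformations of the normalization of curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The normalization of a plane curve singularity has a smooth semi-universal deformation space. We prove the converse. If a reduced curve singularity is smoothable and unobstructed, for instance a complete intersection or a curve in $\C^3$, then this space is smooth only if the singularity is planar, and a component of it is generically reduced only if its general fibre is nodal. For arbitrary curves the only possible exceptions come from non-smoothable singularities. We also show that the $\mu$-constant strata of complete intersection curves in $\C^3$ have, up to a smooth factor, every reduced singularity type defined over $\mathbb{Z}$.
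\end{abstract}
\maketitle

\section{Introduction}

A one-parameter family of reduced curves can be normalized simultaneously if and only if its $\delta$-invariant is constant \cite{Te}. For a reduced curve singularity $X\subset(\C^n,0)$ such families are therefore governed by the base space $B$ of the semi-universal deformation of the normalization map $\Xb\to X$. If $X$ is a plane curve, then $B$ is smooth, its general fibre has only nodes, and the $\mu$-constant stratum of $X$ is smooth as well (cf. \cite{Te}, \cite{DH}, \cite{Wa} and \cite[Chapter II.2]{GLS}). These facts are the local foundation of the theory of equigeneric and equisingular families of curves on surfaces.

For curves of higher embedding dimension the relevant functors were set up by Buchweitz \cite{Bu}, and their tangent and obstruction spaces were computed by Greuel and Le \cite{GL}. The parametrization $\Xb\to\C^n$ is always unobstructed. For the normalization the computation yields only estimates for $\dim B$. It cannot decide whether $B$ is smooth, since the obstruction space has dimension $\delta$ already for plane curves. Global versions of $B$ appear as Ishii's moduli schemes of subrings \cite{Is} and as the stack of equinormalized curves \cite{BGS}; see \cite{Bo} for recent results on their equations, dimension and connectedness.

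In this paper we decide the question for all smoothable and unobstructed curves. This class contains the complete intersections, the curves in $\C^3$ and the Gorenstein curves in $\C^4$. For such a curve both $X$ and its parametrization have smooth base spaces. Nevertheless our main result, Theorem \ref{thm2}, states that
\[
B \text{ is smooth}\quad\Longleftrightarrow\quad X \text{ is planar},
\]
where \emph{planar} means of embedding dimension at most $2$. Moreover, a component of $B$ is generically reduced if and only if its general fibre is nodal (Corollary \ref{cor1}). Both statements are derived from results on arbitrary reduced curves, in which the only further possibility is that the general fibre has a singularity all of whose deformations are $\delta$-constant. Such a singularity is not smoothable.

The proof has two parts. A purity statement (Section 4) shows that, if $B$ is smooth and $X$ is not planar, non-planar fibres occur in codimension at most one. At a general such fibre, the equisingular first order deformations of the normalization have codimension at most one. We contradict this by producing further first order deformations, in Section 3 from a socle element of $T^1_X$ modulo the equisingular directions, and in Section 5 from limits of smoothings of nodes.

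In Section 6 we turn to complete intersections in $\C^3$. We give examples for which $B$ is reduced at none of its points. Then we show that Wahl's smoothness theorem fails in the strongest sense: the $\mu$-constant strata satisfy Murphy's law for reduced spaces (Theorem \ref{thm3}). The theory of $\mu$-constant families of space curves goes back to \cite{BG} and \cite{BGG}. Our construction uses Luengo's idea \cite{Lu} of placing a projective plane curve in a tangent cone, and Vakil's use \cite{Va} of Mn\"ev's theorem. Murphy's law for $\C^*$-equivariant deformations of curve singularities was proved by Erman \cite{Er}.

We work with complex space germs and sufficiently small representatives of them. Characteristic $0$ is used throughout.

\section{Deformations of the normalization}

For the deformation functors we refer to \cite{GL} and \cite{GLS}. The following notations are used in all sections.

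\smallskip
\begin{tabular}{ll}
$\OO$, $\mm$, $I$: & the local ring of $X$, its maximal ideal, the ideal of $X$ in $(\C^n,0)$;\\
$\Ob$, $K$: & the normalization $\bigoplus_{i=1}^r\C\{t_i\}$ and the total ring of fractions;\\
$\varphi$, $\dot\varphi$: & the parametrization $\Xb\to(\C^n,0)$ and its derivative, in $\Ob^n$;\\
$r$, $mt$, $mt_i$: & the number of branches, the multiplicities of $X$ and its branches;\\
$\delta$, $\mu$, $\tau$: & $\dim_\C\Ob/\OO$, \ $2\delta-r+1$, \ $\dim_\C T^1_X$;\\
$e$: & the Deligne number $3\delta-\dim_\C T^0_{\Xb}/T^0_X$;\\
$B$, $B_X$, $P$: & the semi-universal base spaces of $\Xb\to X$, of $X$, and of $\varphi$.
\end{tabular}
\smallskip

By \cite[Theorem 1]{GL}, $P$ is smooth of dimension $(n-3)\delta+e$. We call $X$ \emph{unobstructed} if $B_X$ is smooth. The fibre over $b\in B$ is denoted by $X_b$.

For $v\in K^n$ and $f\in I$ let $v(f)=\sum_j v^j\,\partial f/\partial x_j\in K$, and put
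\[
\mathcal N=\{v\in K^n\mid v(I)\subset\OO\},\qquad \mathcal E=\mathcal N\cap\Ob^n .
\]
For a deformation $\Phi$ of $\varphi$ over a germ $T$, let $\mathcal Q$ be the cokernel of $\OO_{\C^n\times T}\to\Phi_*\OO_{\Xb\times T}$. It is a finite $\OO_T$-module, and it commutes with base change.

\begin{lemma}\label{lem1}
\begin{enumerate}
\item[1.] $B$ is the largest subspace of $P$ over which $\mathcal Q$ is free of rank $\delta$.
\item[2.] $T^1_{\Xb\to X}=\mathcal E/(\OO^n+\Ob\dot\varphi)$ and $T^1_X=\mathcal N/(\OO^n+K\dot\varphi)$.
\item[3.] For $b\in B$, the germ $(B,b)$ is the product of a smooth germ and of the base spaces of the normalizations of the singularities of $X_b$. The projections induce the given families.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $\mathcal Q$ is flat, the image of $\OO_{\C^n\times T}$ is flat with special fibre $\OO$, so $\Phi$ gives a deformation of $\Xb\to X$. Conversely, a deformation of $\OO\hookrightarrow\Ob$ has flat cokernel. It can be embedded in $\C^n\times T$ by lifting the coordinates, and two liftings differ by an automorphism of $\C^n\times T$.

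2. The cokernel for $\varphi+\epsilon v$ is flat if and only if every $f\in I$ lifts to an equation, that is, $v\in\mathcal E$. The second formula holds since $\operatorname{Hom}(I,K)=K^n/K\dot\varphi$, the curve being reduced.

3. The relative $T^1$ of the family over $P$ is a quotient of $\mathcal Q^n$. It is coherent over $P$ and commutes with base change, so the Kodaira--Spencer map is still surjective at $b$. Hence $(P,b)$ maps submersively to the product of the base spaces of the parametrizations at the singular points of $X_b$. Near $b$ the module $\mathcal Q$ is the direct sum of the contributions of these points, and we apply 1.
\end{proof}

Now choose coordinates $(x,y)$, $y\in\C^{n-1}$, such that $x$ is \emph{transversal}, that is, $x=t_i^{mt_i}$ on the $i$-th branch for suitable parameters. There are $mt$ homomorphisms $h\mapsto h_a$ from $K$ to the field of Puiseux series in $x$ which fix $\C\{x\}$; we call them the \emph{sheets}. We normalize $\ord x=1$, write $'$ for $d/dx$, and put
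\[
\theta_a=y_a'(0)\in\C^{n-1},\qquad k_{ab}=\ord(y_a-y_b)\geq1\quad(a\neq b).
\]
Identify $K^n/K\dot\varphi$ with $K^{n-1}$ by $(v^0,v)\mapsto v-v^0y'$. Let $N$ be the image of $\mathcal N$. The image of $\Ob^n$ is $\Nb=\Ob^{n-1}$, that of $\mathcal E$ is $N\cap\Nb$, and $T^1_X=N/(\OO^{n-1}+\OO y')$. Thus $T^1_{\Xb\to X}\to T^1_X$ is surjective if and only if $N\subset\Nb$.

The first order deformation of $\OO$ defined by $u\in N$ is free over $\C\{x\}[\epsilon]$, and the trace of $y$ on it is $\sum_a(y_a+\epsilon u_a)$. Therefore
\begin{equation}\label{trace}
\sum\nolimits_a u_a\in\C\{x\}^{n-1}\qquad\text{for all }u\in N.
\end{equation}

\section{Equisingular directions and reduced components}

Let $X$ be singular. We define
\[
L=\{\ell\in\Nb\mid \ord(\ell_a-\ell_b)\geq k_{ab}\text{ for all }a\neq b\},\qquad \Nes=L+\C y'.
\]
The condition on $\ell$ is the one defining the Lipschitz saturation of Pham and Teissier \cite{PT}. Since $\ord(g_a-g_b)\geq k_{ab}$ for $g\in\OO$, the space $L$ is an $\OO$-module containing $\OO^{n-1}$ and $\mm y'$. It does not contain $y'$. Hence $\Nes$ is an $\OO$-submodule of $\Nb$ containing $\OO^{n-1}+\OO y'$. For $\ell\in L$ the sum $\sum_a\ell_a$ is holomorphic and all differences $\ell_a-\ell_b$ have order $\geq1$. So there is a vector $\ell(0)\in\C^{n-1}$ with $\ell-\ell(0)\in x\Nb$.

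\begin{lemma}\label{lem2}
Let $\Sigma\subset B$ be an irreducible analytic subset, at a general point of which $B$ is smooth and $\Sigma$ has codimension $c$. For a dense set of points $b\in\Sigma$ and suitable coordinates, every singularity of $X_b$ satisfies
\[
\dim_\C (N\cap\Nb)/(N\cap\Nes)+mt-r\leq c .
\]
\end{lemma}

\begin{proof}
Every open subset of $\Sigma$ contains a smaller one along which $\Sigma$ and $B$ are smooth, the singular points of the fibres and their preimages form disjoint sections, and the multiplicities of the branches are constant. Shrinking it, we find a linear form $x$ which is transversal at all these points. Translate one of the singular sections to the origin and choose parameters with $x=t_i^{mt_i}$. After shrinking once more, the $k_{ab}$ are constant. The derivative of the parametrization along a tangent vector of $\Sigma$ then lies in $0\oplus L$.

Let $T^{es}\subset T^1_{\Xb\to X}$ be the image of $\mathcal E\cap(0\oplus L)$, where $X$ now denotes the chosen singularity of $X_b$. By Lemma \ref{lem1}.3, $T^{es}$ has codimension at most $c$. The vectors $h\cdot(1,y')$, $h\in\Ob$, belong to $\mathcal E$. Suppose that such a vector represents an element of $T^{es}$. Modulo $\dot x\Ob$ we then have $h\in\OO$ and $hy'\in L$. As $y'\notin L$, this gives $h\in\mm\subset\dot x\Ob$. So these vectors span a subspace of $T^1_{\Xb\to X}$ of dimension $\dim_\C\Ob/\dot x\Ob=mt-r$ which meets $T^{es}$ trivially. Both subspaces lie in the kernel of the surjection $T^1_{\Xb\to X}\to(N\cap\Nb)/(N\cap\Nes)$.
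\end{proof}

\begin{lemma}\label{lem3}
Assume $N\cap\Nb\subset\Nes$. Then $N\subset\Nb$, or $X$ is a node, or $X$ is irreducible of multiplicity $2$.
\end{lemma}

\begin{proof}
Replacing $y$ by $y-cx$ for a constant vector $c$ changes none of the modules, so we may assume $\sum_a\theta_a=0$. Suppose $N\not\subset\Nb$. Then $N/(N\cap\Nes)$ is a non-zero quotient of $T^1_X$, and there is $u\in N\setminus\Nes$ with $\mm u\subset\Nes$. By assumption $u\notin\Nb$.

Write $xu=\lambda y'+\ell$ with $\ell\in L$. By (\ref{trace}) we have $\ell(0)=0$, so $\ell\in x\Nb$. Hence $\lambda\neq0$, and we may take $\lambda=1$. Let $\alpha$ be a general linear form on $\C^{n-1}$. There is $\nu\in\C$ with
\begin{equation}\label{key}
w:=\alpha(y)\,u=\frac{\alpha(y)}{x}\,(y'+\ell)\ \in\ \nu y'+L.
\end{equation}

\emph{Case 1: not all $\theta_a$ are zero.} At $x=0$, (\ref{key}) says that $(\alpha(\theta_a)-\nu)\theta_a$ does not depend on $a$. Applying $\alpha$, we see that the $\alpha(\theta_a)$ are roots of one quadratic equation. As $\alpha$ is general and $\sum\theta_a=0$, the $\theta_a$ take exactly two values $\theta$ and $\theta^*$. They are negative multiples of each other, and $\nu=\alpha(\theta)+\alpha(\theta^*)$.

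Suppose that two sheets $a\neq b$ have the same value, say $\theta$, and write $y_a-y_b=\gamma x^k+\dots$ with $k=k_{ab}$. The coefficient of $x^{k-1}$ in $w_a-w_b$ gives
\[
\alpha(\gamma)\theta+k\alpha(\theta)\gamma=k\nu\gamma .
\]
Applying $\alpha$ we get $\alpha(\theta)=k\alpha(\theta^*)$, which is impossible since $k>0$. So there are just two sheets, with different tangents, and $X$ is a node.

\emph{Case 2: all $\theta_a$ are zero.} Let $k=\min_a\ord y_a>1$ and write $y_a=\beta_ax^k+\dots$. Since $y'/x\notin\Nb$, we have $k<2$. As $\sum y_a$ is holomorphic, $\sum\beta_a=0$, so the $\beta_a$ are not all equal. Now
\[
w_a=k\,\alpha(\beta_a)\beta_a\,x^{2k-2}+\dots,\qquad k-1<2k-2<k\leq k_{ab}.
\]
Comparing the coefficients of $x^{k-1}$ in (\ref{key}) on two sheets with $\beta_a\neq\beta_b$ gives $\nu=0$. Then $\alpha(\beta_a)\beta_a$ does not depend on $a$, so $\beta_a=\pm\beta$ for one vector $\beta\neq0$.

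Suppose that $\beta_a=\beta_b$ for some $a\neq b$, and write $y_a-y_b=\gamma x^l+\dots$ with $l=k_{ab}$. The leading term of $\alpha(w_a-w_b)$ is $(k+l)\alpha(\beta_a)\alpha(\gamma)x^{k+l-2}$. Since $k+l-2<l$, this contradicts $w\in L$. Hence $mt=2$, and $X$ is irreducible because $k$ is not an integer.
\end{proof}

We call a singular curve germ \emph{persistent} if $B$ is smooth and $B\to B_X$ is an isomorphism. Every deformation of such a germ is $\delta$-constant, so it is not smoothable. For the existence of non-smoothable curves see \cite{Mu}, \cite{Pi} and \cite{Gr}.

\begin{theorem}\label{thm1}
Let $X$ be any reduced curve singularity and $B'$ an irreducible component of $B$. The following are equivalent:
\begin{enumerate}
\item[(1)] $B$ is reduced at a general point of $B'$.
\item[(2)] For a dense set of points $b\in B'$, every singularity of $X_b$ is a node or is persistent.
\end{enumerate}
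\end{theorem}

\begin{proof}
For a node $B$ is a reduced point, so (2) implies (1) by Lemma \ref{lem1}.3. Conversely, assume (1) and apply Lemma \ref{lem2} with $\Sigma=B'$ and $c=0$. Each singularity of $X_b$ has $mt=r$ and $N\cap\Nb\subset\Nes$. If it is not a node, Lemma \ref{lem3} shows that $T^1_{\Xb\to X}\to T^1_X$ is surjective for this singularity. The kernel has dimension $mt-r=0$ by \cite[Theorem 1]{GL}. Its space $B$ is smooth by Lemma \ref{lem1}.3, and a map from a smooth germ which is bijective on Zariski tangent spaces is an isomorphism.
\end{proof}

\begin{corollary}\label{cor1}
Assume that every component of $B_X$ is a smoothing component, for instance that $X$ is smoothable and unobstructed. Then a component of $B$ is generically reduced if and only if its general fibre is nodal.
\end{corollary}

\begin{proof}
All singularities of nearby fibres are smoothable, so none is persistent. Being nodal is a Zariski open condition on $B$.
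\end{proof}

\begin{remark}
For plane curves $B$ is smooth, and we recover the fact that the general $\delta$-constant deformation is nodal. The comparison of equigeneric with equisingular tangent vectors at a general point is the classical approach to that fact (cf. \cite{DH}).
\end{remark}

\section{Purity of the non-planar locus}

\begin{lemma}\label{lem4}
Let $R$ be a regular local ring and $A$ a local $R$-algebra which is free of rank $m$ and has $m$ distinct $R$-algebra homomorphisms to $R$. If $A_\pp$ is generated as an $R_\pp$-algebra by one element for every prime $\pp\subset R$ of height $\leq2$, then $A$ is generated by one element.
\end{lemma}

\begin{proof}
We may assume $m\geq2$. The homomorphisms embed $A$ in $R^m$. In this proof $\pp$ always has height $\leq 2$, and $\eta=(\eta_1,\dots,\eta_m)$ denotes a generator of $A_\pp$. Since $A$ is free, $A=\bigcap_\pp A_\pp$. For $a\neq b$ let $d_{ab}$ be the greatest common divisor of all $g_a-g_b$, $g\in A$. In $R_\pp$ these differences generate the principal ideal $(\eta_a-\eta_b)$, which therefore equals $(d_{ab})$.

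First we show that no $d_{ab}$ is a unit. If $d_{ab}$ and $d_{bc}$ are non-units, some $\pp$ contains both, and then it contains $d_{ac}$. So ``$a=b$ or $d_{ab}$ is a non-unit'' is an equivalence relation. By the Chinese remainder theorem the characteristic function of a class lies in every $A_\pp$, hence in $A$. As $A$ is local, there is only one class.

By induction on $k$ we construct $z_1,\dots,z_k\in R$ such that
\begin{itemize}
\item[(i)] for each $\pp$ there is $F\in R_\pp[T]$ with $z_a=F(\eta_a)$ for all $a\leq k$;
\item[(ii)] $z_a-z_b$ is a unit times $d_{ab}$ for $a<b\leq k$.
\end{itemize}
For $k=2$ take $(0,d_{12})$. Let $2\leq k<m$ and put $c=k+1$, $\Delta=\prod_{a\leq k}d_{ac}$. The polynomial $F$ in (i) is unique modulo $\prod_{a\leq k}(T-\eta_a)$. So the elements $w\in R_\pp$ for which $(z_1,\dots,z_k,w)$ extends to an element of $A_\pp$ form exactly one residue class modulo $\Delta$. These classes are compatible with localization. They define an element of the total ring of fractions of $R/(\Delta)$ which is regular in codimension one. Since $R/(\Delta)$ is Cohen--Macaulay, it is represented by some $z_c\in R$. This gives (i).

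By (i), for $a\leq k$ we have $z_c-z_a=hd_{ac}$ with $h\in R$. Suppose that $h$ is not a unit. Choose $b\leq k$, $b\neq a$, and a prime $\pp$ containing $h$ and $d_{bc}$. Then $\pp$ contains $z_c-z_a$ and $z_c-z_b$, hence $d_{ab}$. Thus $\eta_a\equiv\eta_b\equiv\eta_c$ modulo $\pp$, and consequently
\[
\frac{z_c-z_a}{\eta_c-\eta_a}\equiv F'(\eta_a)\equiv\frac{z_b-z_a}{\eta_b-\eta_a}\pmod{\pp R_\pp}.
\]
The left side lies in $\pp R_\pp$ and the right side is a unit. This contradiction proves (ii).

For $k=m$ we obtain $z\in\bigcap A_\pp=A$. By (ii) the Vandermonde determinants of $z$ and $\eta$ agree up to a unit, so $R_\pp[z]=A_\pp$ for all $\pp$. Both $R[z]$ and $A$ are free, hence they are equal.
\end{proof}

The points $b\in B$ for which $X_b$ has a non-planar singularity form an analytic subset $\Sigma^{np}$, because the singular locus of the family is finite over $B$.

\begin{proposition}\label{prop1}
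If $B$ is smooth and $X$ is not planar, then $\Sigma^{np}$ has a component of codimension at most one.
\end{proposition}

\begin{proof}
Suppose that $\Sigma^{np}$ has codimension $\geq2$. Let $\mathcal X\to B$ be the family of curves, $V$ the germ at $x$ of the space of linear forms on $\C^n$, and $W=B\times V\times(\C,0)$. The map
\[
\mathcal X\times V\to W,\qquad (p\in X_b,\ \xi)\mapsto(b,\xi,\xi(p)),
\]
is finite and flat of degree $mt$. Its fibre has embedding dimension $\geq2$ at $p$ only in two cases: $(X_b,p)$ is not planar, or it is a planar singularity and $\xi$ vanishes on its tangent plane. The latter imposes two conditions on $\xi$. In both cases $\xi(p)$ is determined by $(b,\xi)$ up to finitely many choices. So all fibres are curvilinear outside a subset of $W$ of codimension $\geq3$.

Next we separate the sheets by a base change. Let $s$ be the last coordinate of $W$. On the $i$-th branch of the normalization, $\xi(\varphi_b(t_i))-s$ is a unit times a Weierstrass polynomial of degree $mt_i$ in $t_i$. After a translation of $t_i$ its second coefficient vanishes. The remaining coefficients, for all $i$, define a map $\kappa:W\to\C^{mt-r}$.

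We claim that $\kappa$ is a submersion. Its differential sends a tangent vector to the class in $\Ob/\dot x\Ob$ of the derivative of $\xi\circ\varphi_b-s$. For any $h\in\Ob$ the vector $h\cdot(1,y')$ lies in $\mathcal E$. Modulo $\OO^n+\Ob\dot\varphi$ it is therefore the derivative of $\varphi_b$ along a tangent vector of $B$. Since $\mm\subset\dot x\Ob$, the image of $d\kappa$ contains the class of $h$ up to a constant. The constants are obtained from $\partial/\partial s$, which proves the claim.

Let $W'\to W$ be the pullback under $\kappa$ of the finite map $\C^{mt-r}\to\C^{mt-r}$ which sends ordered roots, with sum zero on each branch, to coefficients. As $\kappa$ is a submersion, $W'$ is smooth. Put $R=\OO_{W'}$ and $A=\OO_{\mathcal X\times V}\otimes_{\OO_W}R$. Then $A$ is free of rank $mt$, and local with special fibre $\OO/x\OO$. The roots define $mt$ homomorphisms $A\to R$. They are distinct, as one sees over the points $(0,x,s)$ with $s\neq0$.

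The $R$-module $\Omega^2_{A/R}$ is supported in codimension $\geq3$. So the fibre of $A$ at a prime $\pp$ of height $\leq2$ is a product of rings $k(\pp)[T]/(T^j)$. It is generated by one element since $k(\pp)$ is infinite, and so is $A_\pp$ by Nakayama's lemma. By Lemma \ref{lem4} the algebra $A$, and hence $\OO/x\OO$, is generated by one element. Thus $X$ is planar, a contradiction.
\end{proof}

\section{Smoothness of the base space}

In the next two lemmas we assume that $B$ is smooth, that its general fibre is nodal, and that all branches of $X$ are smooth. The sheets are then the $r$ branches. We write $e_1,\dots,e_r$ for the primitive idempotents of $\Ob$.

\begin{lemma}\label{lem5}
There is a connected graph with vertices $1,\dots,r$ such that for each edge $\{i,j\}$ there is a vector $0\neq\sigma\in\C^{n-1}$ with
\[
\frac{\sigma}{x}\,(e_i-e_j)\in N+\Nb .
\]
If $\theta_i\neq\theta_j$, one can take $\sigma=\theta_i-\theta_j$.
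\end{lemma}

\begin{proof}
Choose an arc in $B$, with ring $\Lambda=\C\{s\}$, whose fibres for $s\neq0$ are nodal and along which the nodes are sections. We get rings $\OO_\Lambda\subset\Ob_\Lambda=\C\{x,s\}^r$ whose quotient $Q$ is free over $\Lambda$. Let $F$ be the field of fractions of $\Lambda$. Taking the difference of the two values at each node identifies $Q\otimes F$ with $F^\delta$. Join $i$ and $j$ if these branches meet for $s\neq0$. The idempotent belonging to a connected component of this graph vanishes in $Q\otimes F$, so it lies in the local ring $\OO_\Lambda$. Hence the graph is connected.

Let $f_1,\dots,f_l$ be the equations of the family, and consider
\[
J:\Ob_\Lambda^{n-1}\to Q^l,\qquad v\mapsto(v(f_1),\dots,v(f_l)),
\]
where $v$ acts on the variables $y$. The kernel of $J$ modulo $s$ is $N\cap\Nb$. Up to a trivial vector, each of its elements is the derivative of the parametrization along a tangent vector of $B$. Since $B$ is smooth, this tangent vector extends to a vector field. So every element of $N\cap\Nb$ lifts to $\ker J$. It follows that the image of $J$ is saturated in $Q^l$. Indeed, if $J(v)=sq$, then $v\in sv_1+\ker J$ for some $v_1$, and $J(v_1)=q$.

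Consider a node between the branches $i$ and $j$, at $x=\xi(s)$. Write $y_i'(\xi)-y_j'(\xi)=s^a\sigma(s)$ with $\sigma(0)\neq0$, and put
\[
\pi=\frac{\sigma(s)}{x-\xi}\,(e_i-e_j).
\]
For an equation $f$, the function $\sigma(f)$ vanishes at the node, because $\sigma$ lies in the tangent plane. Hence $\pi(f)\in\Ob_\Lambda$, and $J(\pi)\in Q^l$ is defined.

We claim that at each node the difference of the two values of $\pi(f)$ is the value of $w(f)$, for a vector $w\in F^{n-1}$ independent of $f$. At the other nodes this is clear, as $\pi$ is regular there. At the chosen node let $H$ be the Hessian of $f$ and $T_i=(1,y_i'(\xi))$. The difference is
\[
H(\sigma,T_i+T_j)=s^{-a}\big(H(T_i,T_i)-H(T_j,T_j)\big)=-s^{-a}\big(y_i''(\xi)-y_j''(\xi)\big)(f),
\]
where we differentiated $f(x,y_i)=f(x,y_j)=0$ twice. This proves the claim.

Choosing an element of $\Ob_\Lambda^{n-1}\otimes F$ with the differences $w$ at the nodes, we see that $J(\pi)$ lies in the image of $J\otimes F$. By saturation $J(\pi)=J(v)$ for some $v\in\Ob_\Lambda^{n-1}$. Then $\pi-v$ maps the equations into $\OO_\Lambda$, and its restriction to $s=0$ lies in $N$.
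\end{proof}

\begin{lemma}\label{lem6}
If $\dim_\C(N\cap\Nb)/(N\cap\Nes)\leq1$, then $X$ is planar.
\end{lemma}

\begin{proof}
Suppose that $X$ is not planar, so $r\geq3$. Let $U\subset(\C^{n-1})^r$ be the space of values at $x=0$ of the elements of $N\cap\Nb$. The values of $\Nes$ form the subspace
\[
U_0=\{(c+\lambda\theta_k)_{k=1}^r\mid c\in\C^{n-1},\ \lambda\in\C\},
\]
and $\dim U/U_0\leq1$. Multiply the elements of Lemma \ref{lem5} by linear forms. We find that $\sigma(e_i-e_j)\in U$ for every edge, and that $\sigma e_i,\sigma e_j\in U$ if $\theta_i\neq\theta_j$. We exhibit two elements of $U$ which are independent modulo $U_0$.

If all $\theta_k$ are equal, $U_0$ consists of the constant tuples. Two edges with a common vertex then give such elements, $\sigma(e_i-e_j)$ and $\sigma^*(e_i-e_k)$.

Otherwise there are edges $\{i,j\}$ with $\theta_i\neq\theta_j$. For each of them some non-zero combination of $\sigma e_i$ and $\sigma e_j$ has the form $(c+\lambda\theta_k)$. Here $\lambda\neq0$ because $r\geq3$. Therefore
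\begin{equation}\label{rest}
\text{the }\theta_k\text{ with }k\neq i,j\text{ are all equal, and lie in }\theta_i+\C\sigma .
\end{equation}

Let $r\geq4$. By (\ref{rest}) some class $C=\{k\mid\theta_k=\theta\}$ has at least two elements. Take an edge $\{i,j\}$ with $j\in C$ and $i\notin C$. By (\ref{rest}) again, $C$ contains all indices except $i$, so $|C|\geq3$. The elements of $U_0$ are constant on $C$. Our first element is $\sigma e_j$. If $C$ contains an edge $\{k,l\}$, the second is $\sigma^*(e_k-e_l)$. If not, every $k\in C$ is joined to $i$, and the second is $\sigma e_k$ for some $k\in C\setminus\{j\}$. Since $|C|\geq3$, in both cases no non-trivial combination of the two is constant on $C$.

Let $r=3$, with indices $i,j,k$. If $\sigma e_i\in U_0$ then $\theta_j=\theta_k$, and if $\sigma e_j\in U_0$ then $\theta_i=\theta_k$. So one of them is not in $U_0$, and we take it as the first element. Modulo $\sigma$ it is a constant tuple, and by (\ref{rest}) so are all elements of $U_0$. Since $X$ is not planar and $\OO/x\OO$ has length $3$, we have $\mm^2\subset x\OO$. Choose $w\notin\C\sigma$ such that $(0,w)$ lies in the Zariski tangent space of $X$, so that $w(I)\subset\mm$. For a general linear form $\alpha$ we get $(\alpha(y)/x)\,w\in N\cap\Nb$. Its value $(\alpha(\theta_l)w)_{l=1}^3$ is not constant modulo $\sigma$, and is the second element.
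\end{proof}

\begin{theorem}\label{thm2}
Let $X$ be a reduced curve singularity and $B$ the base space of the semi-universal deformation of its normalization.
\begin{enumerate}
\item[1.] $X$ is planar if and only if $B$ is smooth and its general fibre is nodal.
\item[2.] If $B$ is smooth and $X$ is not planar, then $X_b$ has a persistent, hence non-smoothable, singularity for a dense set of points $b\in B$.
\item[3.] Assume that every component of $B_X$ is a smoothing component. Then $B$ is smooth if and only if $X$ is planar. This applies in particular to complete intersections, to curves in $\C^3$ and to Gorenstein curves in $\C^4$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. If $X\subset(\C^2,0)$, then $B=P$ by \cite[Proposition II.2.23]{GLS}. So $B$ is smooth, and its general fibre is nodal by Corollary \ref{cor1}.

Conversely, let $B$ be smooth with nodal general fibre, and suppose that $X$ is not planar. By Proposition \ref{prop1} the set $\Sigma^{np}$ has a component $\Sigma$ of codimension exactly one. Take $b\in\Sigma$ as in Lemma \ref{lem2}, and replace $X$ by a non-planar singularity of $X_b$. By Lemma \ref{lem1}.3 the new space $B$ is again smooth with nodal general fibre, and now
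\[
\dim_\C (N\cap\Nb)/(N\cap\Nes)+mt-r\leq1 .
\]
If $mt=r$, this contradicts Lemma \ref{lem6}. If $mt>r$, then $N\cap\Nb\subset\Nes$. Curves of multiplicity $2$ are planar, so Lemma \ref{lem3} gives $N\subset\Nb$. Thus $B\to B_X$ is surjective on Zariski tangent spaces. As $B$ is smooth, it is a submersion onto a smooth germ. Hence all fibres over $B_X$ have the same $\delta$-invariant $\delta>0$. But some of them are nodal, so by openness of versality others are smooth. This is a contradiction.

2. By 1. the nodal locus, which is Zariski open in the smooth germ $B$, is empty. Now apply Theorem \ref{thm1}.

3. follows from 1. and Corollary \ref{cor1}. The curves listed are smoothable and unobstructed (cf. \cite{GL}).
\end{proof}

\begin{corollary}\label{cor2}
If $X$ has a $\delta$-constant deformation to a nodal curve, then
\[
\dim_\C T^1_{\Xb\to X}\geq e-\delta,
\]
with equality if and only if $X$ is planar.
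\end{corollary}

\begin{proof}
The parametrization of a node in $\C^n$ has a base space of dimension $n-2$, in which $B$ is a point. So at a nodal fibre $B$ has dimension $\dim P-(n-2)\delta=e-\delta$. This gives the inequality, and equality holds if and only if $B$ is smooth. Apply Theorem \ref{thm2}.1.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(1)] For smoothable and unobstructed curves $e=\tau$. So among those which are $\delta$-constant limits of nodal curves, the formula $\dim_\C T^1_{\Xb\to X}=\tau-\delta$ of \cite[Theorem 1]{GL} characterizes the plane ones.
\item[(2)] We do not know whether in Theorem \ref{thm2}.3 it is enough to assume that one component of $B_X$ is a smoothing component.
\end{itemize}
\end{remark}

\section{Applications to complete intersection space curves}

Let $X=\{f=g=0\}\subset(\C^3,0)$ be a reduced curve, and write $f_j$ for the homogeneous part of $f$ of degree $j$. We say that $X$ has \emph{type} $(d,k)$, where $d\leq k$, if $f$ and $g$ have orders $d$ and $k$, the form $f_d$ is reduced, and $f_d$ and $g_k$ are coprime.

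Let $Z$ be the blow-up of the origin and $E\cong\PP^2$ its exceptional divisor. The strict transform $\wt X$ is the complete intersection of the strict transforms $\wt f$ and $\wt g$, and $\wt X\cdot E=dk$. By adjunction, a generator of $\omega_X$ generates $\omega_{\wt X}((d+k-2)E)$. On the normalization of a Gorenstein curve, a generator of the dualizing sheaf has poles of total order $2\delta$. Hence
\begin{equation}\label{delta}
\delta(X)=\delta(\wt X)+\tfrac12\,dk(d+k-2),
\end{equation}
where $\delta(\wt X)$ is the sum over all singular points.

In the following lemmas $X_s=\{f_s=g_s=0\}$ is a $\delta$-constant deformation over a disc. By \cite{Te} it has a simultaneous normalization, so the branches of $X$ deform individually.

\begin{lemma}\label{lem7}
Let $X$ have type $(d,k)$ and smooth branches, whose tangent directions lie on no plane curve of degree $<d$. Assume that all the deformed branches pass through $0$. Then $f_s$ has order $d$, and after subtracting a multiple of $f_s$ which vanishes for $s=0$, the function $g_s$ has order $k$. The strict transforms $\wt X_s$ form a $\delta$-constant deformation of each singularity of $\wt X$.
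\end{lemma}

\begin{proof}
The initial form of $f_s$ vanishes on the tangent directions of the $dk$ branches. For small $s$ these lie on no curve of degree $<d$, so $f_s$ has order $d$. A general plane through $0$ cuts $\{f_s=0\}$ in $d$ smooth branches which depend holomorphically on $s$. On each of them $g$ has order $k$, so $g_s$ has order $\leq k$. The sum of these orders is the intersection number of $X_s$ with the plane, which is at least $dk$. So all of them equal $k$. For small $s$ this holds for all planes near the chosen one.

Choose a coordinate $z$ in which $f_d$ is monic. By Weierstrass division of $g_s-g$ by $f_s$, we may assume that $g_s-g$ is a polynomial of degree $<d$ in $z$. If it had order $j<k$, its initial form would not be divisible by the reduced initial form of $f_s$. Then $g_s$ would have order $j$ on a branch of a general plane section, which we have excluded. The last statement follows from (\ref{delta}) and the semicontinuity of $\delta$.
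\end{proof}

\begin{lemma}\label{lem8}
Let $X$ have type $(d,k)$ with $d\geq3$ and $k>11d-24$. Assume that the plane curve $f_d=0$ is smooth and meets $g_k=0$ transversally. Then all the deformed branches pass through one point, which depends holomorphically on $s$.
\end{lemma}

\begin{proof}
The $dk$ branches are graphs $y=y_a(x,s)$ with distinct slopes $\theta_a$ at $x=s=0$. We may assume that $\theta_1$ and $\theta_2$ have different first components. After a translation depending holomorphically on $s$, both $y_1(0,s)$ and the first component of $y_2(0,s)$ vanish. We claim that all $y_a(0,s)$ vanish.

If not, let $\rho$ be the minimum of the numbers $\ord_sy_a(0,s)$ and $\ord_s(f_s)_j/(d-j)$, $j<d$. It is finite and positive, and after a base change it is an integer. For $s\to0$ we have
\[
s^{-\rho}y_a(s^\rho x,s)\to\theta_ax+c_a,\qquad s^{-d\rho}f_s(s^\rho x,s^\rho y)\to F=f_d+\text{lower terms}.
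\]
By the choice of $\rho$, some $c_a$ is non-zero or $F\neq f_d$.

The surface $S\subset\PP^3$ defined by $F$ has a smooth section at infinity. So it is irreducible and has finitely many singular points, none of them at infinity. It contains the $dk>d(11d-24)$ lines $y=\theta_ax+c_a$. By the theorem of Monge, Salmon and Cayley (see \cite{Ko}), a non-ruled irreducible surface of degree $d$ contains at most $d(11d-24)$ lines. Hence $S$ contains infinitely many lines.

A line in the smooth part of $S$ has self-intersection $2-d<0$ and does not move. So infinitely many lines pass through one singular point, and $S$ is a cone over the smooth curve $f_d=0$. All lines of $S$ pass through the vertex. By our normalization of the first two lines, the vertex is the origin. Then all $c_a$ vanish and $F=f_d$, a contradiction.
\end{proof}

\begin{corollary}\label{cor3}
For $X$ as in Lemma \ref{lem8}, for example the curve defined by general forms of degrees $3$ and $10$, every $\delta$-constant deformation is $\mu$-constant, and $B$ is reduced at none of its points.
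\end{corollary}

\begin{proof}
By Lemmas \ref{lem8} and \ref{lem7}, each fibre has a singularity of type $(d,k)$ with $dk$ distinct tangents. By (\ref{delta}) it has the same invariants as $X$. So no fibre over $B$ is nodal, and by Corollary \ref{cor1} no component of $B$ is generically reduced. Reducedness is an open condition.
\end{proof}

The \emph{$\mu$-constant stratum} $\Delta^\mu\subset B_X$ is the reduced analytic germ of those points whose fibre has a singularity with Milnor number $\mu(X)$. By \cite{BG}, if $\mu$ is constant along a section of a one-parameter family, then so are $\delta$ and $r$, and the fibres have no other singular point.

\begin{theorem}\label{thm3}
Let $T$ be a scheme of finite type over $\mathbb Z$, and let $(T,t)_{red}$ be the reduced analytic germ at a complex point $t$. There is a complete intersection curve singularity $X\subset(\C^3,0)$ with smooth branches such that, for some $a,b\geq 0$,
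\[
\Delta^\mu\times(\C^a,0)\cong(T,t)_{red}\times(\C^b,0).
\]
\end{theorem}

\begin{proof}
We use Mn\"ev's theorem in the form proved in \cite{LV}. It provides distinct points $p_i$ and distinct lines $L_j$ in $\PP^2$ such that any two of the lines meet in one of the points and each line contains at least three of the points. Moreover, the reduced germ $M$ of all nearby configurations with the same incidences is the product of $(T,t)_{red}$ and a smooth germ. The lines are determined by the points, so we write $q=(q_i)$ for a point of $M$.

\emph{Step 1: a plane curve.} On the blow-up $S$ of $\PP^2$ in the $p_i$, with exceptional curves $E_i$, the lines become disjoint rational curves of self-intersection $\leq-2$. By \cite{Ar} they can be contracted to rational singularities of a projective surface. Let $H$ be the pullback of a sufficiently ample line bundle from that surface. Then $H^1(S,H)=0$ and $H\cdot E_i\geq3$. A general member of $|H|$ is smooth, connected, disjoint from the lines and transversal to the $E_i$. Let $C=\{f_d=0\}\subset\PP^2$ be the union of its image and of the $L_j$. The singularities of $C$ are ordinary points of multiplicities $d_i\geq3$ at the $p_i$.

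Consider any points $q_i$ near the $p_i$ and a curve near $C$ with multiplicity $d_i$ at $q_i$. Its strict transform is a small deformation of the smooth strict transform of $C$, so it has components in the same divisor classes. Hence $q\in M$, and the curve consists of the lines of the configuration $q$ and a member of the linear system corresponding to $H$. Since $H^1(S,H)=0$, the equations of these curves form the germ of a vector bundle over $M$.

\emph{Step 2: the singularity.} Identify $\PP^2$ with $E$. In local coordinates $(u,z)$ on $Z$ with $E=\{z=0\}$, a function $f$ of order $d$ has $\wt f=\sum_jz^jf_{d+j}(u)$. So $\wt f$ has order $\geq d_i$ at $q_i\in E$ if and only if each $f_{d+j}$ has order $\geq d_i-j$ at $q_i$.

The adjoint conditions of $C$, which require order $\geq d_i-1$ at each $p_i$, are independent on forms of degree $\geq d-2$. Hence the conditions on $f_{d+j}$ are independent for $j\geq1$, also for $q$ near $p$. For $j\geq2$ we can even prescribe the $(d_i-j)$-jets of $f_{d+j}$ at all $p_i$. We may therefore choose a polynomial $f$ with initial form $f_d$ such that the initial form of $\wt f$ at $p_i$ is $\phi_i(u)+z^{d_i}$, where $\phi_i$ is the initial form of $f_d$ at $p_i$. As $\phi_i$ is reduced, this form defines a smooth plane curve.

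Let $k\cdot(\text{line})-\sum k_iE_i$ be a high multiple of an ample class on $S$. We may assume that it is very ample, that $k\geq d$ and $k_i>11d_i$, and that it has degree $\geq d^2$ on each component of the strict transform of $C$. By Serre vanishing we may also assume that forms of any degree $\geq k$ can have arbitrary $k_i$-jets at the $p_i$. Let $g$ be a general polynomial of order $k$ and large degree such that $\wt g$ has order $k_i$ at each $p_i$, and put $X=\{f=g=0\}$.

Outside the $p_i$ the curves $C$ and $g_k=0$ meet transversally. At $p_i$ the curve $\wt X$ has type $(d_i,k_i)$ and satisfies the assumptions of Lemma \ref{lem8}, and its branches are transversal to $E$. So $X$ is reduced of type $(d,k)$ with smooth branches. Each component of $C$ contains at least $d^2$ tangent directions of $X$. By B\'ezout's theorem these directions lie on no curve of degree $<d$.

\emph{Step 3: a $\mu$-constant family.} Let $\mathcal P$ be the germ at $(f,g)$ of the space of pairs of polynomials of degree $\leq D$, with $D$ large. It is a smooth versal base for $X$, so its $\mu$-constant stratum $\mathcal P^\mu$ is the product of $\Delta^\mu$ and a smooth germ. Let $\mathcal V$ be the reduced germ of all $(o,q,F,G)\in\C^3\times M\times\mathcal P$ such that, taking $o$ as the origin,
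\begin{itemize}
\item[(a)] $F$ has order $\geq d$, and $\wt F$ has order $\geq d_i$ at each $q_i$;
\item[(b)] $G_1=G-hF$ has order $\geq k$ for a polynomial $h$ of degree $<k-d$;
\item[(c)] $\wt G_1\in\mm_{q_i}^{k_i}+(\wt F)$ for each $i$.
\end{itemize}
By Steps 1 and 2, condition (a) defines the germ of a vector bundle over $\C^3\times M$. Over it, (b) defines the kernel of a surjection onto the vector bundle with fibre $\OO_{\C^3,o}/(\mm_o^k+(F))$. The polynomial $h$ is unique and depends holomorphically on the data. In turn, (c) defines the kernel of a map to the vector bundle with fibre $\bigoplus_i\OO_{Z,q_i}/(\mm_{q_i}^{k_i}+(\wt F))$, which is surjective by the choice of $k$. Hence $\mathcal V$ is the product of $M$ and a smooth germ.

No non-zero constant vector field annihilates $f_d$, and the same holds for each $\phi_i$. By (a), a tangent vector of $\mathcal V$ which does not move $F$ therefore moves neither $o$ nor $q$. So the projection $\mathcal V\to\mathcal P$ is a closed embedding of germs.

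For a point of $\mathcal V$, the curve $F=G=0$ has type $(d,k)$ at $o$. Its strict transform has type $(d_i,k_i)$ at $q_i$, with distinct tangents transversal to $E$, and meets $E$ transversally in smooth points elsewhere. By (\ref{delta}) the invariants $\delta$ and $r$ are those of $X$. Thus $\mathcal V\subset\mathcal P^\mu$.

\emph{Step 4: $\mathcal V=\mathcal P^\mu$.} It suffices to show that every arc in $\mathcal P^\mu$ through the base point lies in $\mathcal V$. After a base change and a translation, $\mu$ is constant along the zero section. Then $\delta$ and $r$ are constant there, so all the deformed branches, being smooth, pass through $0$. Lemma \ref{lem7} gives (b) and the first part of (a), and shows that $\wt X_s$ is $\delta$-constant near each $p_i$.

By Lemma \ref{lem8} the branches of $\wt X_s$ near $p_i$ pass through one point $q_i(s)$. It lies on $E$, because $X_s$ is smooth outside $0$. Lemma \ref{lem7}, applied at $q_i(s)$, gives (c) and the second part of (a). Finally $q(s)\in M$ by Step 1.
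\end{proof}

\begin{remark}
In particular the $\mu$-constant stratum of a complete intersection curve in $\C^3$ can have any number of components, of different dimensions, and need not be normal or Cohen--Macaulay. By \cite{Wa} the embedding dimension $3$ is the smallest possible. Theorem \ref{thm3} concerns only the reduced structure, and we do not claim the analogous statement for the $\delta$-constant stratum.
\end{remark}

\end{document}
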